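\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Coexistence temperature in steady heat conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the temperature of a phase boundary in a stochastic model of heat conduction, in the weak-noise regime where a macroscopic shift has been predicted. For any smooth conductivity and a small but finite temperature difference, we prove that it tends to the equilibrium coexistence temperature as the system becomes long. The formula of global thermodynamics therefore fails in this model, already at first order. Supercooled and superheated layers occur only as transients, and we find their lifetimes.
\end{abstract}

\maketitle

Whether thermodynamics extends to states that carry a steady current is an old question. Phase coexistence is one of the few places where the proposed extensions disagree about a measurable quantity. Put a substance between a cold wall at temperature $T$ and a hot wall at $T'$, with its equilibrium coexistence temperature $T_c$ in between. The two phases occupy opposite ends, and a heat flux $J$ crosses the boundary between them. What is the temperature $\theta$ of this boundary?

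Three answers have been given. Local equilibrium says that $\theta=T_c$. In steady state thermodynamics (SST), which builds on \cite{OP}, Sasa and Tasaki \cite{ST} postulated a free energy and deduced a shift $\theta-T_c$ that is an even function of the local flux. Nakagawa and Sasa \cite{NS} later proposed ``global thermodynamics,'' which predicts a much larger effect. For a transition at fixed density it gives, in linear response \cite{KNS,EK},
\begin{equation}
\theta-T_c=|J|\Bigl(\frac1{\lambda_-}-\frac1{\lambda_+}\Bigr)\frac{X(L-X)}{2L}.
\label{GT}
\end{equation}
Here $L$ is the length, $X$ is the position of the boundary, and $\lambda_-,\lambda_+$ are the conductivities of the cold and hot phases. Since $JL$ is of order $T'-T$, this shift would survive in an arbitrarily long system, and a macroscopic metastable layer would be part of the steady state.

Simulations of Hamiltonian Potts models support (\ref{GT}), both at fixed energy \cite{KNS} and between two baths \cite{EK}. So does an approximate calculation for an order parameter model, up to a numerical factor \cite{SNIN}. The work closest to ours is that of Sasa and Nakagawa \cite{SN}. They introduced a lattice fluctuating hydrodynamics, singled out the regime of weak noise and boundaries thinner than a cell, and derived the analogue of (\ref{GT}) for particles on a ring under assumptions on the dominant trajectories. On the rigorous side, De Masi, Olla, and Presutti \cite{DOP} found explicit steady states of local equilibrium form. But they need a constant mobility, which means $\lambda_-=\lambda_+$, and then (\ref{GT}) predicts no shift either. To our knowledge the question has not been decided for any model in the regime of \cite{SN} with $\lambda_-\ne\lambda_+$.

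Here we decide it for the dynamics of \cite{SN}, written for energy and placed between two baths as in \cite{ST}. The noiseless equation is of no help, because the boundary is pinned by the lattice (see \cite{HH} for this phenomenon) and $\theta$ can be anything between $T$ and $T'$. We must find which of these states the noise selects. We do so without a linear response expansion.

\paragraph*{Model:}
Take $N$ cells of unit length, so that $L=N$, with energy densities $e=(e_1,\dots,e_N)\in\mathbb R^N$. A cell of energy density $x$ has entropy density $x/T_c-f(x)$. The function $f$ is smooth and has exactly three critical points $e_-<e_*<e_+$, all nondegenerate, with $f(e_\pm)=0$ and $f(e_*)=B_0>0$. For large $|x|$ we assume that $f''$ is bounded below by a positive constant and above by a multiple of $|f'|$. The quartic double well is an example. Fix small closed intervals $I_-,I_*,I_+$ centered at the critical points, on which $f''\ne0$, with $f\ge B_0/2$ on $I_*$. A cell is in the cold phase if $e_k\in I_-$ and in the hot phase if $e_k\in I_+$.

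With a small gradient coefficient $\gamma>0$, put
\begin{align}
F(e)={}&\sum_{k=1}^Nf(e_k)+\frac\gamma2\sum_{k=1}^{N-1}(e_{k+1}-e_k)^2\nonumber\\
&+V_-(e_1)+V_+(e_N).
\end{align}
The local temperature $T_k$ is defined by $u_k=\partial F/\partial e_k=1/T_c-1/T_k$. The baths fix $u_0=1/T_c-1/T<0$ and $u_{N+1}=1/T_c-1/T'>0$, and $\phi=u_{N+1}-u_0$ measures the drive. Writing $(\nabla u)_k=u_{k+1}-u_k$, the dynamics is the It\^o equation
\begin{equation}
\dot e_k=j_{k-1}-j_k,\quad
j_k=-\sigma_k(\nabla u)_k+\sqrt{2\varepsilon\sigma_k}\,\dot W_k,
\label{SDE}
\end{equation}
with independent white noises $\dot W_0,\dots,\dot W_N$. Here $\varepsilon$ is the inverse volume of a cell. The mobility is $\sigma_k=\sigma((e_k+e_{k+1})/2)$ on inner bonds, and $\sigma_0=\sigma(e_-)$, $\sigma_N=\sigma(e_+)$. The function $\sigma$ is any smooth function bounded between two positive constants. Detailed balance holds when $T=T'$.

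Each wall is a half-infinite piece of the same substance, held by its bath in the stable phase. To be precise, extend $f|_{I_\pm}$ to smooth functions $f_\pm$ whose second derivatives lie between two positive constants. Given $y_0=x$, signs $\nu=(\nu_1,\nu_2,\dots)$, and a bounded field $h$, the equations
\begin{equation}
f_{\nu_k}'(y_k)+\gamma(2y_k-y_{k-1}-y_{k+1})=h_k\quad(k\ge1)
\label{half}
\end{equation}
have a unique bounded solution, by contraction. Write $\Gamma(x;\nu,h)=y_1$. We set $V_-'(x)=\gamma[x-\Gamma(x;\nu,h)]$ with $\nu\equiv-$ and $h\equiv u_0$, and define $V_+$ with $\nu\equiv+$ and $h\equiv u_{N+1}$. Both are convex, and we normalize them by $V_\pm(e_\pm)=0$.

\paragraph*{Absence of the macroscopic shift:}
We shall see that (\ref{SDE}) has a unique steady state. Below, $c_0$, $c$, and $C$ are positive constants that depend only on $f$, $f_\pm$, and $\sigma$.

\medskip\noindent
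{\bf Theorem 1.} {\em Fix $0<\gamma\le c_0$ and $\eta>0$, and let $N$ be sufficiently large. For any $T<T_c<T'$ with $\phi\le c_0$, the following holds in the steady state with probability tending to one as $\varepsilon\to0$. Every cell is in the cold or the hot phase, and $c\phi/N\le(\nabla u)_k\le C\phi/N$ for all $k$. Every cell with $u_k\le-\eta$ is in the cold phase, and every cell with $u_k\ge\eta$ is in the hot phase.}
\medskip

Thus, when $\varepsilon\to0$ and then $N\to\infty$ at fixed $T,T'$, all phase boundaries lie in a layer of width $o(L)$, and
\begin{equation}
\theta\to T_c .
\label{main}
\end{equation}
The whole profile follows. Let $\lambda(\Theta)=\sigma(x)/\Theta^2$, where $x$ solves $f'(x)=1/T_c-1/\Theta$ in $I_-$ for $\Theta<T_c$ and in $I_+$ for $\Theta>T_c$. Its one-sided limits at $T_c$ are $\lambda_\mp$. The proof shows that the steady state concentrates on stationary configurations, in which $\sigma_k(\nabla u)_k=J$ for all $k$. Outside the layer $|u_k|<\eta$, the energy $e_k$ differs from the value $x$ belonging to $T_k$ by $O(1/N)$ and a term decaying geometrically away from the layer. Summing over bonds gives $Jk=\int_T^{T_k}\lambda+O(\eta)+o(1)$. Hence
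\begin{equation}
JL\to\int_T^{T'}\!\lambda,\qquad
\frac XL\to\int_T^{T_c}\!\lambda\,\Big/\!\int_T^{T'}\!\lambda .
\end{equation}

Now take $T=T_c-\Delta$ and $T'=T_c+\Delta$. The right-hand side of (\ref{GT}) tends to
\[
\frac{\lambda_+-\lambda_-}{2(\lambda_++\lambda_-)}\,\Delta+O(\Delta^2),
\]
while the left-hand side tends to zero. {\em The formula {\rm(\ref{GT})} fails at first order in $\Delta$ whenever $\lambda_-\ne\lambda_+$.}

The theorem also confirms, in this model, a property that SST takes for granted. Since $|u_k|\le\phi\le CNJ$, the shift is at most $CJN_0$ for $N\le N_0$, and it is as small as we like for $N>N_0$ if $N_0$ is large. So, for all lengths beyond a fixed one, {\em the shift is bounded by a function of the local flux alone, which vanishes as $J\to0$.}

Metastable layers do exist for a long time. In the next statement, $K_\downarrow(h)$ and $K_\uparrow(h)$ are the equilibrium barriers, defined below, for moving a boundary by one cell into the hot and the cold phase at uniform $u=h$. The first increases with $h$, the second decreases, and they agree at $h=0$.

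\medskip\noindent
{\bf Theorem 2.} {\em Under the same conditions, the noiseless dynamics has a stable stationary configuration with a single phase boundary on any prescribed inner bond. The resulting temperatures $\theta$ fill $[T,T']$ with spacing $O(1/N)$. With probability tending to one as $\varepsilon\to0$, the lifetime $\tau$ of such a state satisfies
\begin{equation}
\varepsilon\log\tau=\min\{K_\downarrow(h),K_\uparrow(h)\}+o(1),
\end{equation}
where $h=1/T_c-1/\theta$ and $o(1)\to0$ as $N\to\infty$.}
\medskip

The proofs have two main parts. We show that a cell changes its phase at the rate given by the {\em local equilibrium}\/ barrier, although the steady state is unknown and the flux acts during the whole transition. We also show that the resulting flips cannot run in a cycle until the boundary has reached $T_c$.

We fix two small constants $E_0$ and $\zeta$, and then take $c_0$ much smaller. From now on $o(1)$ refers to $N\to\infty$ at fixed $\gamma$, uniformly in the phases of the cells and in $T,T'$. We write $\|\cdot\|$ for the Euclidean norm. If $y_0=y_{N+1}=0$, then
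\begin{equation}
\begin{gathered}
\|y\|\le N\|\nabla y\|,\qquad
\|y\|_\infty^2\le N\|\nabla y\|^2,\\
\|y\|_\infty^2\le2\|y\|\|\nabla y\|.
\end{gathered}
\label{ineq}
\end{equation}

\paragraph*{Stationary configurations and barriers:}
We begin with the usual continuation from uncoupled bistable units \cite{MS}. Let $\|h\|_\infty\le h_0$, with $h_0$ a small constant. Any solution of $u(e)=h$ is bounded, as one sees from the largest and smallest $e_k$. Hence $|f'(e_k)|\le h_0+C\gamma$, and $e_k\in I_{\nu_k}$ for some labels $\nu\in\{-,*,+\}^N$. Inverting $f'$ on these intervals turns the equation into a contraction in every $\ell^p$. So there is exactly one solution $e^\nu(h)$ for each $\nu$, and
\begin{equation}
\|e^\nu(h)-e^{\nu'}(h')\|_p\le C\|h-h'\|_p+C\|1_{\nu\ne\nu'}\|_p .
\label{Lip}
\end{equation}

Given $s\in\{-,+\}^N$, evaluate the mobilities at $e^s(h)$ and map $h$ to the profile $u_0+\phi\sum_{l<k}\sigma_l^{-1}/\sum_l\sigma_l^{-1}$. Changing $e$ by $y$ changes this profile by at most $C\phi\|y\|_1/N$. By (\ref{Lip}) the map is therefore a contraction in the maximum norm. Its fixed point $\bar u=\bar u^s$ gives the {\em stationary configuration}\/ $\bar e=\bar e^s=e^s(\bar u)$, with mobilities $\bar\sigma$ and constant flux $J=\bar\sigma\nabla\bar u$. We have $c\phi/N\le\nabla\bar u\le C\phi/N$, and flipping one label changes $\bar u$ by $O(1/N)$.

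Extend $s$ and $h$ to all integers by their values in the walls. Minimize $F-h\cdot e$ over $e_k\in I_{s_k}$ for $k\ne i$, at fixed $e_i=x$. For $x$ between the outer ends of $I_-$ and $I_+$, the result $G(x)$ satisfies
\begin{equation}
G'(x)=f'(x)-h_i+\gamma[2x-\Gamma(x;\nu)-\Gamma(x;\nu')].
\label{G}
\end{equation}
Here $\nu$ and $\nu'$ are the labels read outward from $i$ in the two directions, and we omit the corresponding fields. Thus $G$ is a small perturbation of $f$, with a maximum in $I_*$ and a minimum in each of $I_\pm$. For $h=\bar u$ call the maximum point $x_i^*$, and define
\begin{equation}
B(i,s)=G(x_i^*)-G(\bar e_i),\quad m(s)=\min_iB(i,s).
\end{equation}
These are $B_0+O(c_0)$. The influence of $h_k$ on $G'$ decays geometrically in $|k-i|$. Up to $O(1/N)$, therefore, $B(i,s)$ equals the barrier in the uniform field $h=\bar u_i$. We denote the latter by $B_\downarrow(h;\nu,\nu')$ for a flip $+\to-$, and by $B_\uparrow(h;\nu,\nu')$ for $-\to+$.

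The barrier $B_\downarrow$ is the maximum of $\int_x^y(-G')$ over $x\in I_*$, $y\in I_+$. So raising $-G'$ raises $B_\downarrow$ by a comparable amount, and similarly lowers $B_\uparrow$. In particular, $B_\downarrow$ increases and $B_\uparrow$ decreases with $h$, at rates between $c$ and $C$. Moreover, if $\nu$ and $\tilde\nu$ first differ at position $n$, with $\nu_n=+$, then
\begin{equation}
(c\gamma)^n\le B_\downarrow(h;\nu,\nu')-B_\downarrow(h;\tilde\nu,\nu')\le(C\gamma)^n,
\label{lex}
\end{equation}
and the same holds for $-B_\uparrow$. Indeed, for $n=1$ the two values of $\Gamma$ differ by about $e_+-e_-$, whatever the other labels are. Each common label put in front multiplies the difference by a factor between $c\gamma$ and $C\gamma$, by (\ref{half}) with $k=1$.

Let $K_\downarrow(h)$ and $K_\uparrow(h)$ be the barriers for $\nu\equiv-$ and $\nu'\equiv+$. At $h=0$ the two minima of $G$ are the energies of two kinks on the infinite chain. These energies are finite because $f(e_\pm)=0$, and equal because the kinks are translates of each other. Hence $K_\downarrow(0)=K_\uparrow(0)$, and we call this value $K_c$.

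\paragraph*{Order of the flips:}
Let $a$ be the leftmost $+$ site of $s$ and $b$ the rightmost $-$ site, walls included. Put
\[
K(s)=\min\{K_\downarrow(\bar u_a),K_\uparrow(\bar u_b)\}.
\]
Applying (\ref{lex}) to the cells $a$ and $b$ gives
\begin{equation}
m(s)\le K(s)+O(1/N).
\label{mK}
\end{equation}
If $a=N+1$ or $b=0$, the other of the two terms attains the minimum up to $O(1/N)$, so (\ref{mK}) still holds. Given a sequence $\rho=o(1)$, call the flip of cell $i$ in $s$ {\em admissible}\/ if $B(i,s)\le m(s)+\rho$.

\medskip\noindent
{\bf Lemma 1.} {\em For fixed $\eta>0$ and large $N$, there is no closed sequence of admissible flips along which $m<K_c-\eta$.}
\medskip

{\em Proof.} Suppose that there is one. We write the estimates for flips $+\to-$; those for $-\to+$ are symmetric. If both neighbors of $i$ are $+$, then (\ref{lex}) and $\bar u_i\ge\bar u_a$ give
\begin{equation}
B(i,s)\ge K(s)+c\gamma-(C\gamma)^2-O(1/N).
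\label{nucl}
\end{equation}
By (\ref{mK}) this flip is not admissible. So no domain is ever created, and in a closed sequence none is destroyed either. Each flip moves a domain wall by one cell, and changes $K(s)$ by $O(1/N)$.

Consider a flip $s\to s'$ at the end $i$ of a domain of length $n\ge2$. We put $n=\infty$ if the domain extends into a wall of the container. By (\ref{lex}),
\begin{equation}
B(i,s)\ge K_\downarrow(\bar u_i)-(C\gamma)^n-O(1/N).
\label{long}
\end{equation}
If $n$ is finite, compare this flip with that of the next cell of the same domain in $s'$. That cell sees one more $-$ on the outer side and one less $+$ on the inner side. By (\ref{lex}) its barrier is lower by at least $(c\gamma)^{n-1}-O(1/N)$. Therefore $Z=K-m$ satisfies
\begin{equation}
Z(s')\ge Z(s)+(c\gamma)^{n-1}-o(1).
\label{short}
\end{equation}

At a state where $Z$ is largest, (\ref{short}) forces $n$ to be infinite or to diverge with $N$. Then (\ref{long}) and admissibility give $Z\le o(1)$ there. With (\ref{mK}) we get $Z=o(1)$ along the whole sequence. Now (\ref{short}) shows that $(C\gamma)^n=o(1)$ for {\em every}\/ flip, and (\ref{long}) gives
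\[
K_\downarrow(\bar u_i)\le\min\{K_\downarrow(\bar u_a),K_c-\eta\}+o(1).
\]
Hence every flip $+\to-$ has $\bar u_i\le-c\eta$ and $\bar u_i\le\bar u_a+o(1)$. Every flip $-\to+$ has $\bar u_i\ge c\eta$ and $\bar u_i\ge\bar u_b-o(1)$. Both kinds occur, so $\phi\ge c\eta$. By the bounds on $\nabla\bar u$, there is $d=o(N)$ such that the first kind occurs only in $[a,a+d]$ and the second only in $[b-d,b]$.

It follows that no flip increases $\max\{b-a,d\}$, so this quantity is constant. Somewhere a flip $+\to-$ is followed immediately by a flip $-\to+$. Their positions are at least $c\eta N$ apart, so $b-a>2d$ at that moment, and hence always. But then $a$ never decreases and $b$ never increases, so both are constant. The two kinds of flips occur in disjoint sets of cells, and the sequence cannot close. $\square$

\paragraph*{Return to stationary configurations:}
We use the large deviation theory of Freidlin and Wentzell \cite{FW}. A {\em path}\/ is a motion with current $j=-\sigma\nabla u+\xi$, and its {\em action}\/ is $\mathcal A=\int dt\sum_k\xi_k^2/4\sigma_k$. Products such as $\sigma\nabla u$ are taken bond by bond. At fixed $N$, sufficiently close points are joined at arbitrarily small action, so we regard a path that converges to a point as reaching it.

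Let $E=\sum\sigma(\nabla u)^2$ and $\Lambda=F-u^{\rm lin}\cdot e$, where $u^{\rm lin}$ interpolates linearly between $u_0$ and $u_{N+1}$. Along any path,
\begin{equation}
\dot\Lambda=\nabla(u-u^{\rm lin})\cdot j\le-E/2+C\phi^2/N+C\dot{\mathcal A}.
\label{Lam}
\end{equation}
Both $\Lambda$ and $E$ diverge as $\|e\|\to\infty$. By the growth condition on $f$, the generator of (\ref{SDE}) applied to $\Lambda$ is at most $-E/4+C_N$ for $\varepsilon\le1$, with $C_N$ independent of $\varepsilon$. Since the noise is nondegenerate, the standard Lyapunov criterion gives a unique steady state $\mu_\varepsilon$. The mean of $E$ is bounded, so these measures are tight as $\varepsilon\to0$.

For given $s$, write $\delta=e-\bar e$, $v=u-\bar u$, and
\[
\Phi=F(e)-F(\bar e)-\bar u\cdot\delta,\qquad g=J(\sigma^{-1}-\bar\sigma^{-1}).
\]
Then $-\sigma\nabla u=-\sigma\nabla v+\sigma g-J$, and for bounded $e$ we have $\|g\|\le C\phi\|\delta\|/N$. The constant current $J$ drops out of $\dot\Phi=\nabla v\cdot j$. Wherever $\|g\|\le(C\phi/\zeta)\|\nabla v\|$, we therefore have
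\begin{equation}
\dot\Phi\le-(1-\zeta^2)\sum\sigma(\nabla v)^2+\xi\cdot\nabla v .
\label{Phi}
\end{equation}
This is the case when $e_k\in I_{s_k}$ for all $k$, because $F$ is uniformly convex there and so $\|\delta\|\le C\|v\|\le CN\|\nabla v\|$. In particular $\bar e^s$ is asymptotically stable.

We also need a direction in which a cell in $I_*$ is unstable. Let $w$ equal $1$ at $i$, equal $-1/n_0$ on a block of $n_0$ cells adjacent to $i$, and vanish elsewhere. Then $w_k=q_{k-1}-q_k$ with $\|q\|\le C$. Let $\mathsf H$ be the Hessian of $F$. For a large constant $n_0$,
\begin{equation}
w\cdot\mathsf Hw\le-c
\label{w}
\end{equation}
whenever $e_i\in I_*$ and all cells lie in the three intervals.

\medskip\noindent
{\bf Lemma 2.} {\em Every configuration is joined to some $\bar e^s$ by a path of action $o(1)$.}
\medskip

{\em Proof.} Call $e$ {\em quiet}\/ if $E\le E_0/N$. Then $\|u\|_\infty\le h_0$, so $e=e^\nu(u)$ for some $\nu$, and $|\Lambda|\le CN$. By (\ref{Lam}), the noiseless motion lowers $\Lambda$ until it becomes quiet, which takes a finite time.

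Suppose first that $\nu=s$ contains no $*$. Along the noiseless motion,
\[
\dot E=-2\dot e\cdot\mathsf H\dot e+\sum\dot\sigma(\nabla u)^2
\le-c\|\dot e\|^2+C\|\dot e\|\|j\|_\infty\|j\|.
\]
Since $\|j\|_\infty^2\le\|j\|^2/N+2\|j\|\|\dot e\|$, we have
\[
\|j\|_\infty\|j\|\le CEN^{-1/2}+CE^{3/4}\|\dot e\|^{1/2}.
\]
Furthermore,
\[
E-\frac{\phi^2}{\sum\sigma^{-1}}=\min_{x\in\mathbb R}\sum\frac{(j-x)^2}{\sigma}\le CN^2\|\dot e\|^2 .
\]
At $E=E_0/N$ this gives $\|\dot e\|^2\ge cE_0/N^3$, and hence $\dot E\le-(c-C\sqrt{E_0})\|\dot e\|^2<0$. So the motion stays quiet and keeps its labels. By (\ref{Phi}) it converges to $\bar e^s$.

Suppose next that a quiet point $x$ has a label $*$. Let $\mathsf M$ be the positive definite operator with $y\cdot\mathsf My=\sum\sigma(\nabla y)^2$ for $y_0=y_{N+1}=0$. Evaluate $\mathsf M$ and $\mathsf H$ at $x$. Then $\mathsf A=-\mathsf{MH}$ is similar to the symmetric operator $\mathsf S=-\mathsf M^{1/2}\mathsf H\mathsf M^{1/2}$. By (\ref{w}) and $w\cdot\mathsf M^{-1}w\le\sum q^2/\sigma\le C$, its largest eigenvalue satisfies $\omega\ge c$. The identity
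\[
e^{t\mathsf A}=1-\mathsf M^{1/2}\int_0^te^{t'\mathsf S}dt'\,\mathsf M^{1/2}\mathsf H
\]
gives $\|e^{t\mathsf A}\|\le Ce^{\omega t}$. Let $z$ be a unit eigenvector of $\mathsf A$ for $\omega$. The point $x'=x+N^{-4}z$ is reached from $x$ in time $N^{-3}$ by a current of norm at most $C$, hence at action $O(N^{-3})$.

We now use the standard argument from linear to nonlinear instability \cite{GS}. Run the noiseless motion from $x$ and from $x'$ for a time $\tau=5\omega^{-1}\log N$. Suppose that both stay within $N^{-1/8}$ of $x$ in the maximum norm. Their difference then solves $\dot y=(\mathsf A+\mathsf R(t))y$ with $\|\mathsf R\|\le CN^{-1/8}$. Duhamel's formula and Gronwall's inequality give $\|y(\tau)\|\ge(1-o(1))N$, which contradicts $\|y\|\le2N^{3/8}$.

So along one of the two motions some cell moves by $N^{-1/8}/2$ within time $\tau$. Since $\dot e_k^2\le CE$, this requires $\int E\,dt\ge cN^{-1/4}/\log N$. By (\ref{Lam}), $\Lambda$ has fallen by more than $N^{-1/2}$. Follow this motion until it is quiet again, and repeat. As $|\Lambda|\le CN$ at quiet points, we arrive at the first case after $O(N^{3/2})$ rounds, with total action $O(N^{-3/2})$. $\square$

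\paragraph*{Cost of a flip:}
Fix $s$. Since $F-\sum f(e_k)$ is convex,
\begin{equation}
\Phi\ge\sum_kp_k,\quad p_k=f(e_k)-f(\bar e_k)-f'(\bar e_k)\delta_k .
\label{p}
\end{equation}
Here $p_k=f(e_k)+O(c_0)(1+|e_k|)$, and $p_k\ge c\delta_k^2$ as long as $e_k$ is on the same side of $x_k^*$ as $\bar e_k$.

Call $e$ {\em nearly critical}\/ if $\|\nabla v\|\le\zeta/N$. Such a point is quiet. By (\ref{ineq}) and (\ref{Lip}), it lies within $C\zeta$ in the Euclidean norm, and within $CN^{-1/2}$ in the maximum norm, of a critical point $e^\nu(\bar u)$ of $\Phi$. At all other points with $\|\delta\|\le C$, we have $\|g\|\le(C\phi/\zeta)\|\nabla v\|$, so (\ref{Phi}) holds.

With $r=1/\log N$, define
\[
D=\{e:\ \Phi\le B_0+\zeta,\ \ s_k(e_k-x_k^*)\ge r\ \text{for all }k\}.
\]
The {\em face}\/ $i$ of $D$ is the part where $s_i(e_i-x_i^*)=r$. By (\ref{p}), $\|\delta\|\le C$ in $D$. On the face $i$ we have $\sum_{k\ne i}p_k\le2\zeta$. So all other cells lie in $I_{s_k}$, and $\Phi\ge B(i,s)-Cr^2$.

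If $e\in D$ and $\|v\|_\infty=o(r)$, then $e_k\in I_{s_k}$ for all $k$. Indeed, $e$ is within $o(r)$ of some $e^\nu(\bar u)$. Two labels $*$ would make $\Phi$ too large, and a single one at $i$ would give $|e_i-x_i^*|=o(r)$. Consequently (\ref{Phi}) holds throughout $D$.

\medskip\noindent
{\bf Lemma 3.} {\em A path in $D$ from $\bar e$ to the level $\Phi=B_0+\zeta$ has action at least $B_0+\zeta/2$. A path in $D$ from $\bar e$ to the face $i$ has action at least $B(i,s)-o(1)$.}
\medskip

{\em Proof.} By (\ref{Phi}), $\Phi\le\mathcal A/(1-\zeta^2)$, which proves the first claim. For the second we may assume $\mathcal A\le2B_0$, and then (\ref{Phi}) also gives $\int\|\nabla v\|^2dt\le C$. Let the path end at time $0$ and rest at $\bar e$ before it starts. The integral of $1/\tau$ over $[N^{1/4},N^{1/2}]$ is $\frac14\log N$. Hence there is $\tau$ in this interval such that, at time $-\tau$,
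\begin{equation}
\tau\|\nabla v\|^2\le C/\log N,\qquad\|v\|_\infty\le CN^{-1/16}.
\label{pigeon}
\end{equation}
The second bound follows from the first by (\ref{ineq}).

Put $x=e(-\tau)$ and $h=u(x)$. Then $x=e^s(h)$, $\|h-\bar u\|_\infty=o(1)$, and $\tau\|\nabla h\|^2=o(1)$. We now freeze the field $h$. With $y=\nabla(u-h)$,
\[
\frac d{dt}(F-h\cdot e)=y\cdot(\xi-\sigma\nabla h-\sigma y)\le\sum\frac{(\xi-\sigma\nabla h)^2}{4\sigma}.
\]
So $F-h\cdot e$ increases by at most $(\sqrt{\mathcal A}+o(1))^2$ during $[-\tau,0]$. On the other hand, it increases by at least $G(e_i(0))-G(x_i)$, with $G$ taken in the field $h$. By (\ref{G}) this is $B(i,s)-o(1)$. $\square$
\medskip

We must also exclude that the heat exchanged in one flip sets off a second one. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on the middle half of $I_*$ and to $1$ outside $I_*$. Put $U=\Phi+5\zeta\chi(e_i)$ and
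\[
\Omega_i=\{e:\ U\le B_0+3\zeta,\ \ s_k(e_k-x_k^*)\ge0\ \text{for }k\ne i\}.
\]
The only stationary configurations that $\Omega_i$ can contain are those of $s$ and of $s$ with cell $i$ flipped. On the face $i$ of $D$ we have $U\le B_0+\zeta$.

\medskip\noindent
{\bf Lemma 4.} {\em The set $\Omega_i$ can be left only through $U=B_0+3\zeta$. In its part where $U\ge B_0+\zeta$, we have $\|\nabla v\|\ge\zeta/N$ and}
\begin{equation}
\dot U\le-\tfrac14\sum\sigma(\nabla v)^2+16\dot{\mathcal A}.
\label{U}
\end{equation}

{\em Proof.} We have $p_i+5\zeta\chi(e_i)>4\zeta$ for every $e_i$. So (\ref{p}) gives $p_k<B_0-\zeta$ in $\Omega_i$ for all $k\ne i$. These cells cannot approach $x_k^*$, which proves the first claim. Also $\|\delta\|\le C$.

A nearly critical point of $\Omega_i$ is thus close to one of the three critical points with $\nu_k=s_k$ for $k\ne i$. At these $U\le B_0+O(c_0)$, so at the nearly critical point $U\le B_0+O(c_0)+C\zeta^2<B_0+\zeta$. This proves the second claim, and with it the bound on $g$.

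Where $\chi'(e_i)\ne0$ we have $|v_i|\ge c$, and then $\|\nabla v\|\ge c$ by (\ref{ineq}). Hence $y=\partial U/\partial e$ satisfies $\|\nabla y-\nabla v\|\le C\zeta\|\nabla v\|$ everywhere in $\Omega_i$. Inserting this in $\dot U=\nabla y\cdot(-\sigma\nabla v+\sigma g+\xi)$ and using the Cauchy--Schwarz inequality gives (\ref{U}). $\square$

\medskip\noindent
{\bf Lemma 5.} {\em There is a path of action at most $m(s)+o(1)$ from $\bar e^s$ to another stationary configuration.}
\medskip

{\em Proof.} Choose $i$ with $B(i,s)=m=m(s)$. Let $z^*$ be the critical point of $\Phi$ with label $*$ at $i$ and labels $s_k$ elsewhere, so that $\Phi(z^*)=m$. By (\ref{w}), the points $z^\pm=z^*\pm s_i\sqrt r\,w$ satisfy $\Phi\le m-cr$. This is below the value of $\Phi$ on every face.

Start at $z^+$ and follow the current $j=-\sigma\nabla v$. This gradient flow stays in $D$, converges to $\bar e$, and has $\int dt\sum\sigma(\nabla v)^2\le m$. Choose a time $\tau\in[N^{1/4},N^{1/2}]$ at which (\ref{pigeon}) holds. All cells then lie in $I_{s_k}$, and convexity gives
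\[
\Phi(\tau)\le v(\tau)\cdot\delta(\tau)=v(\tau)\cdot\delta(0)+\nabla v(\tau)\cdot\int_0^\tau j\,dt .
\]
We have $\|\delta(0)\|_1\le C$ by (\ref{Lip}), and $\|\int_0^\tau j\,dt\|\le C\sqrt\tau$. So $\Phi(\tau)=o(1)$, and
\[
\int_0^\infty\|g\|^2dt\le\frac{C\tau}{N^2}+C\int_\tau^\infty\|\nabla v\|^2dt=o(1).
\]
Run this flow backward, with current $\sigma\nabla v-J$. Then $\xi=2\sigma\nabla v-\sigma g$, so we reach $z^+$ from $\bar e$ at action at most $m+o(1)$.

Next cross the segment from $z^+$ to $z^-$ in unit time, with current $-J-2s_i\sqrt r\,q$. This costs $O(r)$. From $z^-$ follow the noiseless motion. By Lemma 4 it stays in $\Omega_i$, and by (\ref{Phi}) it lowers $\Phi$ until it becomes nearly critical. Meanwhile $e_i$ cannot come within $r$ of $x_i^*$, since that would require $\Phi\ge m-Cr^2$. So we reach a quiet point whose labels are those of $s$ with cell $i$ flipped. The first case in the proof of Lemma 2 completes the path. $\square$

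\paragraph*{Selection of the steady state:}
At fixed $N$ and as $\varepsilon\to0$, the process obeys a large deviation principle with rate $\mathcal A/\varepsilon$ on bounded time intervals, uniformly for starting points in a compact set. We use three standard consequences (\cite{FW}, Chaps.~5 and 6).

(A) Suppose that no noiseless trajectory stays forever in a compact set $\mathcal C$, and that every path in $\mathcal C$ from a closed set $Y_1$ to a closed set $Y_2$ has action at least $A$. Then, for any $A'<A$ and small $\varepsilon$, the probability of reaching $Y_2$ from a point of $Y_1$ without leaving $\mathcal C$ is at most $e^{-A'/\varepsilon}$.

(B) The mean number of trips between two disjoint compact sets up to time $t$ is $O(1+t)$.

(C) Suppose that each point of a compact set $\mathcal K$ is joined to an open set $O$ by a path of action less than $A$. Then, for any $A'>A$, the probability of staying in $\mathcal K$ for a time $e^{A'/\varepsilon}$ without hitting $O$ is smaller than any exponential in $1/\varepsilon$.

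We take for $\mathcal K$ a large sublevel set of $\Lambda$. By (\ref{Lam}), (A), and (B), the process started in a given compact set leaves $\mathcal K$ before time $e^{2B_0/\varepsilon}$ with probability at most $e^{-2B_0/\varepsilon}$. This is negligible in all that follows.

Let $\alpha=o(1)$ exceed the error terms in Lemmas 2, 3, and 5. Let $O_s$ be a ball about $\bar e^s$, so small that these lemmas hold with error $\alpha$ for paths starting in the ball of twice the radius. By Lemma 2 and (C), some ball is hit within time $e^{2\alpha/\varepsilon}$ from any point of $\mathcal K$. Put $\rho=6\alpha$.

\medskip\noindent
{\bf Lemma 6.} {\em Start in $O_s$, and let $\tau$ be the first time at which another ball $O_{s'}$ is hit. With probability tending to one, $|\varepsilon\log\tau-m(s)|\le\rho$, and $s'$ arises from $s$ by an admissible flip.}
\medskip

{\em Proof.} Write $m=m(s)$ and $t=e^{(m+3\alpha)/\varepsilon}$. Lemmas 2 and 5 and (C) give $\tau\le t$. Cut the motion into excursions, each beginning on the sphere of twice the radius of $O_s$ and ending on entering a ball. By (B), the mean number begun before $t$ is $O(t)$.

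Apply (A) and Lemma 3 to $D$ with the interior of $O_s$ removed; by (\ref{Phi}), no noiseless trajectory stays there. An excursion leaves $D$ with probability at most $e^{-(m-2\alpha)/\varepsilon}$. Since the other balls lie outside $D$, this gives $\tau\ge e^{(m-3\alpha)/\varepsilon}$. It leaves through the level $\Phi=B_0+\zeta$, or through a face with $B(i,s)>m+6\alpha$, with probability $O(e^{-(m+4\alpha)/\varepsilon})$. With probability tending to one, no such exit occurs before $t$.

The mean number of the remaining exits is $O(e^{5\alpha/\varepsilon})$. After an exit through the face $i$, a ball is hit within time $e^{2\alpha/\varepsilon}$. By Lemma 4, raising $U$ from $B_0+2\zeta$ to $B_0+3\zeta$ costs at least $\zeta/16$. So by (A) and (B), the probability of leaving $\Omega_i$ in the meantime is $O(e^{(2\alpha-\zeta/17)/\varepsilon})$. Since $7\alpha<\zeta/17$ for large $N$, with probability tending to one this happens after none of the exits. Thus $s'$ differs from $s$ at a single cell $i$, with $B(i,s)\le m+\rho$. $\square$
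\medskip

{\em Proof of Theorem 1.} The set $D_s'=\{e\in D:\Phi\le B_0/2\}$ is compact and is attracted to $\bar e^s$. Escaping from $O_s$ to its boundary costs more than $B_0/3$. So, from any starting point in a compact set, the process spends all but a vanishing fraction of the time $e^{B_0/4\varepsilon}$ in $\bigcup_sD_s'$. Averaging the starting point over $\mu_\varepsilon$ and using tightness, we get $\mu_\varepsilon(\bigcup_sD_s')\to1$. Evolving for a long fixed time then shows that $\mu_\varepsilon(\bigcup_sO_s)\to1$, however small the balls are.

Now let $\eta$ be small, take $N$ so large that $\rho<\eta/2$, and observe the process up to time $t=e^{(K_c-2\eta)/\varepsilon}$. It hits a ball in time $o(t)$. By Lemmas 6 and 1, within $2^N$ flips it reaches labels with $m\ge K_c-\eta$, which it keeps for longer than $t$. The total time spent in balls with $m(s)<K_c-3\eta$ is at most $2^Ne^{(K_c-3\eta+\rho)/\varepsilon}=o(t)$. All this holds with probability tending to one. Averaging over $\mu_\varepsilon$ again, we find that these balls have vanishing weight.

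The steady state thus concentrates on the points $\bar e^s$ with $m(s)\ge K_c-3\eta$. For these, (\ref{mK}) gives $\bar u_a\ge-C\eta$ and $\bar u_b\le C\eta$. Since $\bar u$ is increasing, this is the assertion of the theorem, after renaming $\eta$. $\square$
\medskip

{\em Proof of Theorem 2.} Take $s$ with a single boundary, so that $b=a-1$. Stability follows from (\ref{Phi}). Moving the boundary by one cell changes $\bar u_a$ by $O(1/N)$, and $\bar u_a$ is within $O(1/N)$ of the bath values when the boundary is next to a wall. The cells $a$ and $b$ have barriers $K_\downarrow(h)+O(1/N)$ and $K_\uparrow(h)+O(1/N)$. By (\ref{nucl}), all other barriers exceed the smaller of these. Lemma 6 gives the lifetime. $\square$

\paragraph*{Discussions:}
We have determined the coexistence temperature in a model whose phases conduct heat differently, in the regime of pinned boundaries and weak noise. It is the equilibrium one. Hence (\ref{GT}) is not a general law of heat conduction between two baths, and weak noise together with a sharp boundary does not suffice to produce it. The reason is contained in Lemmas 3 and 5. The decisive part of a flip takes a time much shorter than $N$, during which a flux of order $1/N$ cannot change its cost. Only the local temperature enters.

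The scope of the result should be kept in mind. We need $\gamma$ and $\phi$ below a constant independent of $N$, we use the walls specified above, and we take $\varepsilon\to0$ first. The lengths required by our estimates are very large. We have not treated Hamiltonian dynamics, the fixed-energy setting of \cite{KNS,SNIN}, or the ring of \cite{SN}. The calculation in \cite{SN} expands in the drive before removing the noise, and uses the free diffusion of a liquid slab around the ring, which has no counterpart between two baths. For numerical tests, Theorem 2 shows that a boundary started at any temperature between $T$ and $T'$ can appear steady for an exponentially long time.

For SST the outcome is favorable but partial. The shift is controlled by the local flux, as \cite{ST} assumed, and no part of it grows with the length at fixed $JL$. The term of order $J^2$ suggested there is beyond the resolution of this model, in which the temperature already changes by order $J$ from one cell to the next. To detect or exclude it, one needs a model whose boundary is not pinned.

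\end{document}
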